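\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\descr}[2]{\left\lbrace #1 \,\middle|\; #2\right\rbrace}
\newcommand{\cpartial}{\overline{\partial}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\range}{range}

\begin{document}

\title{A short proof of the covering theorem for singularities of
  convex and Fitzpatrick functions}
\author{Claude}
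\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kramkov and S\^{i}rbu proved that the singular set of a convex
  function $f$ lies in countably many $c-c$ surfaces with normal
  vectors in the cone generated by $F-F$, where
  $F:=\cl\range\nabla f$. They obtained similar coverings for
  projections on monotone sets in pseudo-Euclidean spaces. We give a
  short proof of these results. Each surface is found by the
  intermediate value theorem. One inequality then shows that it is a
  $c-c$ surface and identifies its normal vectors.
\end{abstract}

\begin{description}
\item[Keywords:] difference of convex functions, singular set, normal
  vector, Fitzpatrick function, pseudo-Euclidean space.
\item[AMS Subject Classification (2020):] 26B25, 26B05, 47H05, 52A20.
\end{description}

\section{Introduction}

The graph of a difference of two convex functions of $d-1$ variables
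is called a $c-c$ surface in $\R^d$. \citet{Zajicek:79} shows that
countably many such surfaces contain all points where a convex
function $f$ on $\R^d$ is not differentiable. \citet{Hajlasz:22} gives
a concise account of the proof and applies the result to Euclidean
projections on closed sets.

\citet{KramSirb:24} prove that the orientation of the surfaces can be
controlled: each of them has, at every point, a normal vector in the
cone generated by $F-F$, where $F:=\cl\range\nabla f$. Their
motivation comes from backward martingale transport, see
\cite{KramSirb:23}. There, $S$ is an invertible symmetric matrix,
$S(x,y):=\ip{x}{Sy}$, and one projects on a closed set $G$ with
$S(y-z,y-z)\geq 0$ for $y,z\in G$:
\begin{displaymath}
  P_G(x):=\argmin_{y\in G}S(x-y,x-y), \quad x\in\R^d.
\end{displaymath}
The points with several projections are covered in \cite{KramSirb:24}
by $c-c$ surfaces whose normal vectors $w$ in the sense of $S$ satisfy
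$S(w,w)\geq0$.

To our knowledge, \cite{KramSirb:24} contains the only proof of these
statements. It restricts the slopes of $f$ to two separated compact
sets $C_1$ and $C_2$ and computes the subdifferential of the resulting
function by the envelope theorem. The surface is defined through a
partial Legendre transform. The duality theory of saddle functions and
a mean value theorem are then needed to show that every point of the
surface carries a slope from each $C_i$, which determines the normal
vector. Four more lemmas transfer the result to convex and Fitzpatrick
functions.

We argue in the opposite order. Let $f_i$ be a maximum of affine
functions with slopes in $C_i$. We \emph{define} the surface by the
equation $f_1=f_2$, so that the two slopes $y_i\in C_i$ are present at
each of its points from the start. By the intermediate value theorem,
the surface is a graph $p(u)=(\sigma(u),u)$. The common value
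$\varphi(u)$ of $f_1$ and $f_2$ at $p(u)$ satisfies
\begin{displaymath}
  \varphi(v)\geq\varphi(u)+\ip{y}{p(v)-p(u)}, \quad y\in[y_1,y_2].
\end{displaymath}
Reading this inequality at two points of the segment $[y_1,y_2]$, we
get the two convex functions, their growth, and the normal direction
$y_2-y_1$. This is the entire proof of Theorem~\ref{th:surface}. It
uses no subdifferential calculus, and the intercepts of the affine
functions need not depend on the slopes in a convex way. The theorem
therefore applies to $P_G$ directly, without the Fitzpatrick function.

Several ingredients are known. Recovering a coordinate from two convex
functions attached to two slopes is the idea of \citet{Zajicek:79}.
\citet[Lemmas~4.1 and~4.2]{RatajZaj:17} obtain such functions from
supporting inequalities, as we do, but work only over the singular set
and do not locate the normal vectors. \citet[Theorem~2.3 and
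Corollary~2.6]{KitMcC:19}, building on \citet{Alberti:94}, show by
partial Legendre transforms that two convex functions with separated
subgradients coincide on a $c-c$ graph, and bound its Lipschitz
constant; the intermediate value theorem appears in their proof too.
The restriction of slopes to compact sets, the interpolation between
$y_1$ and $y_2$, and the localization by small balls are taken from
\cite{KramSirb:24}, and our surfaces are essentially the ones
constructed there. Our contribution is the shorter argument.

Theorems~\ref{th:pair} and~\ref{th:convex} below are Theorems~2.2
and~3.1 of \cite{KramSirb:24}, in the numbering of the arXiv version.
Theorems~\ref{th:proj} and~\ref{th:planes} contain the remaining
theorems of that paper, 4.5--4.8. The only facts we quote are that a
convex function is locally Lipschitz and almost everywhere
differentiable on the interior of its domain, and that its gradient is
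a subgradient, see \cite[Theorems~10.4, 25.1, and~25.5]{Rock:70}.

\section{Construction of covering surfaces}
\label{sec:surfaces}

We follow the notation of \cite{KramSirb:24}. Fix
$j\in\{1,\dots,d\}$. Deleting the coordinate $x^j$ from $x\in\R^d$
gives the vector $x^{-j}\in\R^{d-1}$. If $y^j>0$, then we set
$\theta^j(y):=y/y^j$. Let $C$ be a compact subset of the hyperplane
$\{y^j=1\}$. The class $\mathcal{H}^j_C$ consists of the functions
\begin{displaymath}
  h(x)=x^j+g_1(x^{-j})-g_2(x^{-j}), \quad x\in\R^d,
\end{displaymath}
such that $g_1$ and $g_2$ are convex on $\R^{d-1}$, have linear growth
($\abs{g_i(u)}\leq K(1+\abs{u})$ for some $K$), and
\begin{displaymath}
  \nabla h(x)\in C \text{ whenever both $g_1$ and $g_2$ are
    differentiable at } x^{-j}.
\end{displaymath}

As in \cite[Definition~6.3]{RockWets:98}, a vector $w$ is a
\emph{regular normal} to a closed set $H$ at $x\in H$ if
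$\ip{w}{z-x}\leq o(\abs{z-x})$ for $z\in H$. It is a \emph{normal} at
$x$ if it is a limit of regular normals at points $x_n\to x$. The next
remark, also made in \cite{KramSirb:24}, turns the condition on
$\nabla h$ into a statement about normals. It serves only to interpret
the theorems.

\begin{Lemma}
  \label{lem:normal}
  Let $h\in\mathcal{H}^j_C$ and $T$ be an invertible symmetric matrix.
  At each of its points, the surface $H:=\descr{x\in\R^d}{h(Tx)=0}$
  has a normal vector in $TC$.
\end{Lemma}

\begin{proof}
  The set $TH$ is the graph of a continuous function, and $g_1$ and
  $g_2$ are differentiable almost everywhere. Hence, the points
  $x\in H$ such that both are differentiable at $(Tx)^{-j}$ are dense
  in $H$. Since $h\circ T$ vanishes on $H$, its gradient
  $T\nabla h(Tx)\in TC$ at such a point is a regular normal. The
  compactness of $TC$ gives the claim at all other points.
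\end{proof}

For the rest of the section, $A\subset\R^d$ is a non-empty closed set
and $c:A\to\R\cup\{+\infty\}$ is a lower semi-continuous function, not
necessarily convex. For $x\in\R^d$, we denote
\begin{displaymath}
  \Arg(x):=\descr{y\in A}{c(y)<\infty,\;
    \ip{x}{y}-c(y)\geq\ip{x}{z}-c(z) \text{ for } z\in A}.
\end{displaymath}

\begin{Theorem}
  \label{th:surface}
  Let $C_1$ and $C_2$ be non-empty compact subsets of $A$ such that
  $y^j>0$ for $y\in C_2-C_1$. Some function
  $h\in\mathcal{H}^j_{\theta^j(C_2-C_1)}$ vanishes at every $x$ for
  which $\Arg(x)$ meets both $C_1$ and $C_2$.
\end{Theorem}

\begin{proof}
  If $c\equiv+\infty$ on $C_1$ or on $C_2$, then there are no such
  $x$, and we take $h(x)=\ip{w}{x}$ with any
  $w\in\theta^j(C_2-C_1)$. Otherwise, the maxima
  \begin{displaymath}
    f_i(x):=\max_{y\in C_i}\left(\ip{x}{y}-c(y)\right), \quad i=1,2,
  \end{displaymath}
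  are attained, finite, and Lipschitz in $x$. If $\Arg(x)$ meets both
  sets, then $f_1(x)=f_2(x)$. We may assume that $j=1$. We write
  $x=(s,u)\in\R\times\R^{d-1}$ and set
  \begin{displaymath}
    a:=\max_{y\in C_1}y^1, \quad b:=\min_{y\in C_2}y^1,
    \quad\text{so that } a<b.
  \end{displaymath}

  As functions of $s$, $f_1(s,u)-as$ is non-increasing and
  $f_2(s,u)-bs$ is non-decreasing. Hence, the continuous function
  $f_2(\cdot,u)-f_1(\cdot,u)$ increases at the rate at least $b-a$ and
  has exactly one zero $\sigma(u)$. Denote
  \begin{displaymath}
    p(u):=(\sigma(u),u), \quad \varphi(u):=f_1(p(u))=f_2(p(u)).
  \end{displaymath}
  The function $h(s,u):=s-\sigma(u)$ vanishes wherever $f_1=f_2$. It
  remains to check that $h\in\mathcal{H}^1_{\theta^1(C_2-C_1)}$.

  Fix $u$ and let $y_i\in C_i$ attain the maximum in $f_i(p(u))$. For
  every $v\in\R^{d-1}$, we have $\varphi(v)\geq\ip{p(v)}{y_i}-c(y_i)$,
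  with equality at $v=u$. Thus,
  \begin{equation}
    \label{eq:key}
    \varphi(v)\geq\varphi(u)+\ip{y}{p(v)-p(u)}, \quad v\in\R^{d-1},
  \end{equation}
  for $y=y_1$ and $y=y_2$, and then for all $y$ in the segment
  $[y_1,y_2]$. Since $y_1^1\leq a<b\leq y_2^1$, this segment contains
  points $(a,w_a)$ and $(b,w_b)$. At these points, \eqref{eq:key} says
  that the functions $g_r:=\varphi-r\sigma$, $r\in\{a,b\}$, satisfy
  \begin{displaymath}
    g_r(v)\geq g_r(u)+\ip{w_r}{v-u}, \quad v\in\R^{d-1}.
  \end{displaymath}

  So $g_r$ has a supporting affine function at every $u$, with a slope
  $w_r=w_r(u)$ bounded by $\max_{y\in C_1\cup C_2}\abs{y}$. Being the
  maximum of these affine functions, $g_r$ is convex and Lipschitz.
  Moreover, $\nabla g_r(u)=w_r$ if the gradient exists. Finally,
  \begin{displaymath}
    h(s,u)=s+\frac{g_b(u)-g_a(u)}{b-a},
  \end{displaymath}
  and if both $g_a$ and $g_b$ are differentiable at $u$, then
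  \begin{displaymath}
    \nabla h(s,u)=\frac{(b,w_b)-(a,w_a)}{b-a}=\theta^1(y_2-y_1),
  \end{displaymath}
  because $(a,w_a)$ and $(b,w_b)$ lie on the line through $y_1$ and
  $y_2$.
\end{proof}

A countable family of such surfaces covers all singularities with
prescribed directions. Given an open set $U\subset\R^d$, we call
$(y,z)\in A\times A$ a \emph{$U$-pair} if $z^j>y^j$ and
$\theta^j(z-y)\in U$.

\begin{Theorem}
  \label{th:cover}
  Let $U\subset\R^d$ be open and $\epsilon>0$. There are at most
  countably many compact sets $C_n\subset A-A$ and functions
  $h_n\in\mathcal{H}^j_{\theta^j(C_n)}$ such that
  \begin{equation}
    \label{eq:small}
    y^j>0 \text{ for } y\in C_n, \qquad \diam\theta^j(C_n)<\epsilon,
  \end{equation}
  $\theta^j(C_n)\subset U$, and
  \begin{displaymath}
    \descr{x\in\R^d}{\Arg(x) \text{ contains a $U$-pair}}
    \subset\bigcup_n\descr{x\in\R^d}{h_n(x)=0}.
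  \end{displaymath}
  The family is non-empty if $A$ contains a $U$-pair.
\end{Theorem}

\begin{proof}
  Consider non-empty sets $B,B'$, each an intersection of $A$ with a
  closed ball of rational center and radius. Enumerate as
  $(B_n,B_n')$ the pairs for which $C_n:=B_n'-B_n$
  satisfies~\eqref{eq:small} and $\theta^j(C_n)\subset U$. By the
  continuity of $(y,z)\mapsto\theta^j(z-y)$, every $U$-pair belongs to
  some $B_n\times B_n'$. Theorem~\ref{th:surface} for $B_n$ and $B_n'$
  provides $h_n$.
\end{proof}

A finite non-empty family can be turned into a sequence by repetition.
The family is empty only if there are no $U$-pairs, and then there is
nothing to cover.

\section{Singular sets of subdifferentials}
\label{sec:convex}

Let $f:\R^d\to\R\cup\{+\infty\}$ be a closed convex function that is
finite somewhere. Its subdifferential and its conjugate are
\begin{align*}
  \partial f(x)&:=\descr{y\in\R^d}{f(z)\geq f(x)+\ip{y}{z-x}
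                 \text{ for } z\in\R^d},\\
  f^*(y)&:=\sup_{x\in\R^d}\left(\ip{x}{y}-f(x)\right).
\end{align*}
As a supremum of affine functions, $f^*$ is lower semi-continuous. By
the definitions, $\ip{x}{y}-f^*(y)\leq f(x)$, and both sides are
finite and equal if $y\in\partial f(x)$. Therefore, with $c=f^*$ on a
closed set $A$,
\begin{equation}
  \label{eq:arg}
  \partial f(x)\cap A\subset\Arg(x), \quad x\in\R^d.
\end{equation}

\begin{Theorem}
  \label{th:pair}
  Let $C_1$ and $C_2$ be non-empty compact sets in $\R^d$ such that
  $y^j>0$ for $y\in C_2-C_1$. Some function
  $h\in\mathcal{H}^j_{\theta^j(C_2-C_1)}$ vanishes at every $x$ for
  which $\partial f(x)$ meets both $C_1$ and $C_2$.
\end{Theorem}

\begin{proof}
  Combine Theorem~\ref{th:surface} with~\eqref{eq:arg} for $A=\R^d$.
\end{proof}

For a multi-function $\Psi$ from $\R^d$ to $\R^d$, let
$\Sigma^j(\Psi)$ be the set of $x$ such that $\Psi(x)$ has two
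elements with different $j$th coordinates. We write $\Sigma^j_A(\Psi)$
if the two elements must belong to $A$. Suppose that
$D:=\interior\dom f\neq\emptyset$ and denote by $\dom\nabla f$ the set
of points in $D$ where $f$ is differentiable. The limiting gradients
and the Clarke-type subdifferential of $f$ are
\begin{displaymath}
  L_f(x):=\descr{\lim_n\nabla f(x_n)}{\dom\nabla f\ni x_n\to x}, \quad
  \cpartial f(x):=\cl\conv L_f(x).
\end{displaymath}
A linear function is constant on a set if and only if it is constant
on its closed convex hull. In particular,
$\Sigma^j(\cpartial f)=\Sigma^j(L_f)$.

\begin{Theorem}
  \label{th:convex}
  Let $D\neq\emptyset$ and $A$ be a closed set with
  $\range\nabla f\subset A$. Then
  \begin{gather*}
    \Sigma^j(\cpartial f)\subset\Sigma^j_A(\partial f),\\
    \Sigma^j(\partial f)\cap D=\Sigma^j(\cpartial f)\cap D
    =\Sigma^j_A(\partial f)\cap D.
  \end{gather*}
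  If the $j$th coordinate is constant on $A$, then these sets are
  empty. If it is not, then for every $\epsilon>0$ there are compact
  sets $C_n\subset A-A$ satisfying~\eqref{eq:small} and functions
  $h_n\in\mathcal{H}^j_{\theta^j(C_n)}$, $n\geq1$, such that
  \begin{displaymath}
    \Sigma^j_A(\partial f)\subset\bigcup_n\descr{x\in\R^d}{h_n(x)=0}.
  \end{displaymath}
\end{Theorem}

The choice $A=F=\cl\range\nabla f$ and Lemma~\ref{lem:normal} with
$T$ the identity give the statement about the cone generated by $F-F$.

\begin{proof}
  The covering follows from~\eqref{eq:arg} and Theorem~\ref{th:cover}
  with $U=\R^d$.

  We pass to the limit in
  $f(z)\geq f(x_n)+\ip{\nabla f(x_n)}{z-x_n}$. As $f$ is lower
  semi-continuous and $A$ is closed, we get
  $L_f(x)\subset\partial f(x)\cap A$. Hence,
  \begin{displaymath}
    \Sigma^j(\cpartial f)=\Sigma^j(L_f)\subset\Sigma^j_A(\partial f)
    \subset\Sigma^j(\partial f).
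  \end{displaymath}

  It remains to show that
  $\Sigma^j(\partial f)\cap D\subset\Sigma^j(L_f)$. This is a
  consequence of \cite[Theorem~25.6]{Rock:70}, but the direct argument
  is short. Let $x\in D$, $y\in\partial f(x)$, and $e$ be the $j$th
  unit vector or its negative. By density, there are $e_n\to e$ with
  $x_n:=x+e_n/n\in\dom\nabla f$. The sum of the subgradient
  inequalities at $x$ and $x_n$ gives
  $\ip{\nabla f(x_n)-y}{e_n}\geq0$. The gradients are bounded near
  $x$, so a subsequence converges to some $z\in L_f(x)$, and
  $\ip{z}{e}\geq\ip{y}{e}$. Thus, $y^j$ lies between the $j$th
  coordinates of two elements of $L_f(x)$. If the $j$th coordinate is
  constant on $L_f(x)$, then it is constant on $\partial f(x)$.
\end{proof}

\section{Singular sets of projections in $S$-spaces}
\label{sec:proj}

Let $S$ be an invertible symmetric $d\times d$ matrix,
$S(x,y):=\ip{x}{Sy}$, and $Q(x):=S(x,x)$. A vector $w$ is
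\emph{$S$-normal} to a set if $Sw$ is normal to it. By
Lemma~\ref{lem:normal} with $T=S$, if $h\in\mathcal{H}^j_C$, then the
surface $\descr{x}{h(Sx)=0}$ has an $S$-normal vector in $C$ at every
point.

Throughout the section, $G\subset\R^d$ is non-empty, closed, and
\emph{$S$-monotone}, that is, $Q\geq0$ on $G-G$. The projection on $G$
and the Fitzpatrick function of $G$, see \cite{Fitzpatrick:88}, are
\begin{displaymath}
  P_G(x):=\argmin_{y\in G}Q(x-y), \quad
  \psi_G(x):=\sup_{y\in G}\left(S(x,y)-\tfrac12Q(y)\right).
\end{displaymath}
We set $\cpartial^S\psi_G:=S^{-1}\cpartial\psi_G$ and single out two
parts of $\Sigma^j(P_G)$:
\begin{align*}
  \Sigma^j_1(P_G)&:=\descr{x}{y^j\neq z^j \text{ and } Q(z-y)>0
                   \text{ for some } y,z\in P_G(x)},\\
  \overline{\Sigma}^j_0(P_G)&:=\descr{x}{y^j\neq z^j \text{ and }
                              Q(z-y)=0 \text{ for some } y,z\in P_G(x)}.
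\end{align*}

\begin{Theorem}
  \label{th:proj}
  Let $\epsilon,\delta>0$ and $\Sigma$ be one of the sets
  $\Sigma^j(P_G)$, $\Sigma^j_1(P_G)$, $\overline{\Sigma}^j_0(P_G)$.
  There are at most countably many compact sets $C_n\subset G-G$
  satisfying~\eqref{eq:small} and functions
  $h_n\in\mathcal{H}^j_{\theta^j(C_n)}$ such that
  \begin{displaymath}
    \Sigma\subset\bigcup_n\descr{x\in\R^d}{h_n(Sx)=0}
  \end{displaymath}
  and, in the three cases respectively,
  \begin{displaymath}
    Q\geq0 \text{ on } C_n, \qquad Q>0 \text{ on } C_n, \qquad
    0\leq Q\leq\delta \text{ on } \theta^j(C_n).
  \end{displaymath}
  If $\interior\dom\psi_G\neq\emptyset$, then also
  $\Sigma^j(\cpartial^S\psi_G)\subset\Sigma^j(P_G)$.
\end{Theorem}

The next lemma is needed only for the last assertion. Its proof is the
familiar argument behind \v{S}mulian's criterion of differentiability.

\begin{Lemma}
  \label{lem:limit}
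  If $\interior\dom\psi_G\neq\emptyset$, then
  $S^{-1}L_{\psi_G}(x)\subset P_G(x)$ for $x\in\R^d$.
\end{Lemma}

\begin{proof}
  The graph of $P_G$ is closed, because $G$ is closed and $Q$ is
  continuous. So it suffices to show that
  $y:=S^{-1}\nabla\psi_G(x)\in P_G(x)$ for $x\in\dom\nabla\psi_G$.
  Take $y_n\in G$ with
  $\eta_n:=\psi_G(x)-S(x,y_n)+\frac12Q(y_n)\to0$. Then
  \begin{displaymath}
    \ip{z}{Sy_n}-\eta_n\leq\psi_G(x+z)-\psi_G(x)
    =\ip{z}{Sy}+o(\abs{z}).
  \end{displaymath}
  Maximizing over $\abs{z}=\rho$, we obtain
  $\rho\abs{S(y_n-y)}\leq\eta_n+o(\rho)$, where the last term does not
  depend on $n$. Letting $n\to\infty$ and then $\rho\to0$, we see that
  $y_n\to y$. Hence, $y$ belongs to $G$ and attains the supremum in
  $\psi_G(x)$, that is, $y\in P_G(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
  With $A=G$ and $c=\frac12Q$, we have $P_G(x)=\Arg(Sx)$. Apply
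  Theorem~\ref{th:cover} with, respectively,
  \begin{displaymath}
    U=\R^d, \qquad U=\{Q>0\}, \qquad U=\{Q<\delta\}.
  \end{displaymath}
  In each case, $P_G(x)$ contains a $U$-pair for $x\in\Sigma$. The
  bounds on $Q$ hold because $\theta^j(C_n)\subset U$, $Q\geq0$ on
  $G-G$, and $\theta^j$ preserves the sign of $Q$. Finally,
  Lemma~\ref{lem:limit} gives
  $\cpartial^S\psi_G(x)\subset\cl\conv P_G(x)$, which implies the last
  assertion.
\end{proof}

When $S$ has a single positive eigenvalue, hyperplanes suffice for
$\overline{\Sigma}^j_0(P_G)$. As in \cite{KramSirb:24}, the reason is
that the isotropic chords of $G$ lie on countably many lines.

\begin{Theorem}
  \label{th:planes}
  Let $S$ have exactly one positive eigenvalue. There are at most
  countably many pairs $y_n,z_n\in G$ with $y_n^j>z_n^j$ and
  $Q(y_n-z_n)=0$ such that
  \begin{displaymath}
    \overline{\Sigma}^j_0(P_G)\subset
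    \bigcup_n\descr{x\in\R^d}{S(x-z_n,y_n-z_n)=0}.
  \end{displaymath}
\end{Theorem}

\begin{proof}
  Let $e$ be an eigenvector for the positive eigenvalue, so that $Q$
  is negative definite on $e^\perp$. By a \emph{chord} we mean an open
  segment with distinct endpoints $y,z\in G$ such that $Q(y-z)=0$. For
  every $x$, the function $Q(x-\cdot)$ is affine on the line through a
  chord. No chord is orthogonal to $e$, so each contains a point $p$
  with rational $\ip{e}{p}$.

  Suppose that $p=\sum_{i=1}^2\lambda_iv_i$ and
  $p'=\sum_{k=1}^2\mu_kv'_k$ are points of chords with endpoints
  $v_1,v_2$ and $v_1',v_2'$, and that $\ip{e}{p}=\ip{e}{p'}$. Then
  \begin{displaymath}
    0\geq Q(p-p')=\sum_{i,k}\lambda_i\mu_kQ(v_i-v'_k)\geq0.
  \end{displaymath}
  It follows that $p=p'$ and, as the weights are positive, that all
  $Q(v_i-v'_k)$ vanish. By polarization, $S(v_2-v_1,v'_2-v'_1)=0$.
  Hence, $Q=0$ on the span of $v_2-v_1$ and $v'_2-v'_1$. This span
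  meets $e^\perp$ only at the origin and is therefore one-dimensional.
  So the two chords lie on the same line.

  Consequently, countably many lines contain all chords. On each line
  that contains a chord and has a non-constant $j$th coordinate, we
  choose one chord and label its endpoints so that $y_n^j>z_n^j$. If
  $x\in\overline{\Sigma}^j_0(P_G)$, then $P_G(x)$ contains two points
  of one of these lines. The affine function
  $t\mapsto Q(x-z_n-t(y_n-z_n))$ takes the same value twice, and so
  its slope $-2S(x-z_n,y_n-z_n)$ is zero.
\end{proof}

\begin{thebibliography}{10}

\bibitem[Alberti(1994)]{Alberti:94}
G.~Alberti.
\newblock On the structure of singular sets of convex functions.
\newblock \emph{Calc. Var. Partial Differential Equations}, 2:17--27,
1994.

\bibitem[Fitzpatrick(1988)]{Fitzpatrick:88}
S.~Fitzpatrick.
\newblock Representing monotone operators by convex functions.
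\newblock \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.},
20:59--65, 1988.

\bibitem[Haj{\l}asz(2022)]{Hajlasz:22}
P.~Haj{\l}asz.
\newblock On an old theorem of Erd\H{o}s about ambiguous locus.
\newblock \emph{Colloq. Math.}, 168:249--256, 2022. arXiv:2011.14508.

\bibitem[Kitagawa and McCann(2019)]{KitMcC:19}
J.~Kitagawa and R.~McCann.
\newblock Free discontinuities in optimal transport.
\newblock \emph{Arch. Ration. Mech. Anal.}, 232:1505--1541, 2019.
arXiv:1708.04152.

\bibitem[Kramkov and S\^{i}rbu(2023)]{KramSirb:23}
D.~Kramkov and M.~S\^{i}rbu.
\newblock Backward martingale transport maps and equilibrium with
insider.
\newblock arXiv:2304.08290, 2023.

\bibitem[Kramkov and S\^{i}rbu(2024)]{KramSirb:24}
D.~Kramkov and M.~S\^{i}rbu.
\newblock Singularities of Fitzpatrick and convex functions.
\newblock \emph{J. Convex Anal.}, 31(3):827--846, 2024.
arXiv:2212.09954.

\bibitem[Rataj and Zaj\'{\i}\v{c}ek(2017)]{RatajZaj:17}
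J.~Rataj and L.~Zaj\'{\i}\v{c}ek.
\newblock On the structure of sets with positive reach.
\newblock \emph{Math. Nachr.}, 290:1806--1829, 2017. arXiv:1604.08841.

\bibitem[Rockafellar(1970)]{Rock:70}
R.~T. Rockafellar.
\newblock \emph{Convex Analysis}.
\newblock Princeton University Press, 1970.

\bibitem[Rockafellar and Wets(1998)]{RockWets:98}
R.~T. Rockafellar and R.~J.-B. Wets.
\newblock \emph{Variational Analysis}.
\newblock Springer, 1998.

\bibitem[Zaj\'{\i}\v{c}ek(1979)]{Zajicek:79}
L.~Zaj\'{\i}\v{c}ek.
\newblock On the differentiation of convex functions in finite and
infinite dimensional spaces.
\newblock \emph{Czechoslovak Math. J.}, 29(104):340--348, 1979.

\end{thebibliography}

\end{document}
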